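\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Red}{\mathcal R}
\newcommand{\Lg}{\mathcal L}
\newcommand{\ve}{\varepsilon}

\keywords{Lattice glass, Hard-core lattice gas, Tagged particle, Ergodicity, Dynamical arrest.}

\begin{document}

\title{Diffusion and dynamical arrest in lattice glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particles hopping on $\Z^d$, $d\ge2$, under static hard constraints, as in the Biroli--M\'ezard lattice glasses and the hard-core model. We prove that these models have no dynamical arrest in equilibrium. At every finite chemical potential, the dynamics is ergodic in each extremal Gibbs state, and in each translation ergodic Gibbs state a tagged particle converges to a non-degenerate Brownian motion and the conductivity is positive. The proof applies whenever a particle can escape into an empty half-space. Without this condition the result is false: for hard spheres on $\Z^3$ with first and second neighbor exclusion, we show that at large finite fugacity every particle is caged forever.
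\end{abstract}

\maketitle

\section{Introduction}

The motion of a particle in a dense fluid is hindered by the cage formed by its neighbors. A basic question in the theory of glasses is whether this effect can make the self-diffusion coefficient vanish strictly below close packing, a phenomenon called \emph{dynamical arrest}. The answer is negative for several classes of stochastic dynamics. Spohn \cite{Sp} proved this for lattice gases in which every jump to an empty neighboring site has a positive rate, and Osada \cite{Os} for Brownian hard spheres. For kinetically constrained lattice gases, whose rates degenerate but whose equilibrium measures are product, the non-cooperative case is treated in \cite{BeT,Sh}. For the cooperative Kob--Andersen model, ergodicity is due to Toninelli, Biroli and Fisher \cite{TBF}, and positivity of the self-diffusion matrix to Blondel and Toninelli \cite{BlT}; see also \cite{ES}.\\

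These results leave out the \emph{lattice glass models}, in which the constraint is static, so that the rates degenerate and the equilibrium measure is correlated at the same time. In the model of Biroli and M\'ezard \cite{BM}, a particle of species $a$ may have at most $m_a$ occupied neighbors, and it hops to a neighboring site whenever the new configuration respects this rule. The diffusion coefficients simulated in \cite{BM} are well fitted by power laws vanishing at a critical density, although the authors expected vacancies to restore diffusion on inaccessible time scales. The case of one species with $m_a=0$ is the hard-core model. Its slowing down on $\Z^2$ was studied in \cite{EFJ,JFK}, where the cages were related to bootstrap percolation. Toninelli and Biroli \cite{TB} argued that arrest is impossible in great generality and discussed the extension to static constraints, but their argument is not a complete proof even for the Kob--Andersen model, see \cite{BlT}. Recent rigorous work on the dynamics of extended lattice particles \cite{BBGW} is confined to dimension one. As far as we know, neither ergodicity nor diffusivity has been proved at high density, even for the hard-core model on $\Z^2$.\\

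In this article we prove both, for all Biroli--M\'ezard mixtures, in every dimension $d\ge2$ and at every finite chemical potential. We also prove that the conductivity matrix is positive definite. No mixing or uniqueness hypothesis is made, so crystalline phases, coexistence points and any glassy Gibbs state that may exist are covered. The results hold for any finite range interaction whose constraints are preserved by erasing particles, under one geometric condition: a particle on the boundary of an empty half-space can move into it.\\

We also show that the expectation that vacancies always restore diffusion is wrong without such a condition. Consider particles on $\Z^3$ which exclude their first and second neighbors, a model whose glassy behavior was simulated in \cite{LRE}. At large finite fugacity the vacancies have positive density and there are empty regions of every size. Nevertheless, we prove that under nearest neighbor hopping every particle stays in a bounded set forever. Thus, on the cubic lattice, first neighbor exclusion never produces arrest, while first and second neighbor exclusion does. Frozen structures are known to occur for suitably chosen kinetic constraints \cite{TBF2,BBPS}; here they are produced by a spherical hard core alone.\\

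Let us describe the difficulties in the positive result. In non-cooperative models one can assemble a \emph{mobile cluster}, use it to carry a particle over a long distance, and then undo the assembly; see \cite{BeT,GLT,BPGN} for paths of this kind. Our paths have the same three stages, but no finite mobile cluster is available: in the hard-core model on $\Z^2$, for instance, a filled diagonal can never be crossed. A large cavity can erode its walls with the help of small holes, as in bootstrap percolation and in \cite{TBF}. However, the eroded particles have to be put somewhere, and they need not fit behind the cavity, since the surrounding configuration is arbitrary. Moreover, we have no control on the fluctuations of density and composition from one box to the next.

We solve this by separating the region that digs from the region that stores. From an empty box of side $L$ we dig a thin tunnel of length $O(L)$. As $d\ge2$, the box can hold everything taken out of the tunnel. Through the tunnel we move a single particle, and then we put all the others back. Repeating this operation, we hide the particles that surround the box in small holes further away, and so we double the box. The procedure never counts particles of a given species. The only probabilistic input it needs is that small holes dominate a Bernoulli field.\\

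Several questions remain open. We make no attempt to find the true decay of the self-diffusion coefficient near close packing. Our results concern Gibbs states, and they say nothing about the metastable liquid seen in simulations. We also do not prove a hydrodynamic limit, for which the ergodicity and the conductivity bound obtained here are natural first steps.\\

The article is organized as follows. Section \ref{s:res} contains the model and the results. In Section \ref{s:erg} we prove ergodicity, and in Section \ref{s:pos} we bound the self-diffusion matrix and the conductivity from below. Both sections rely on the rearrangement lemmas of Section \ref{s:rear}. Section \ref{s:arrest} treats the model with dynamical arrest.

\section{Statement of results}\label{s:res}

\subsection{The model}
Fix $d\ge2$ and a finite set $S$ of species. A \emph{configuration} is a map $\eta:\Z^d\to S\cup\{0\}$, where $0$ means that the site is empty. Distances are taken in the norm $|\cdot|_\infty$ unless otherwise stated, and $B_n=\{x\in\Z^d:|x|_\infty\le n\}$. We write $\tau_x\eta=\eta(x+\cdot)$. The configuration $\eta^{x,y}$ is obtained by exchanging the contents of $x$ and $y$, and $\theta_x\eta$ by emptying $x$.

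Let $\Phi=(\Phi_X)$ be a translation invariant potential with values in $\R\cup\{+\infty\}$ and integer range $R\ge1$. Thus $\Phi_X(\eta)$ depends only on the restriction of $\eta$ to $X$, and vanishes if $X$ has diameter larger than $R$. The temperature and the chemical potentials are included in $\Phi$. We call $\eta$ \emph{admissible} if $\Phi_X(\eta)<\infty$ for all $X$. Our first hypothesis is:
\begin{itemize}
\item[(H1)] Configurations with one particle are admissible, and erasing particles from an admissible configuration leaves it admissible.
\end{itemize}
In particular, a particle of any species may be added at a site whose distance to all other particles exceeds $R$.

A \emph{Gibbs measure} is a probability measure $\mu$ on admissible configurations which satisfies the DLR equations for $\Phi$. There is $q\in(0,1)$, depending only on $\Phi$, such that, given the configuration outside a finite set $\Lambda$, each admissible completion has conditional probability at least $q^{|\Lambda|}$. By (H1) this always applies to the empty completion. It follows that, for every $G\ge0$,
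\begin{equation}\label{e:fe}
\E_\mu\Big[\sum_{\substack{\xi\text{ admissible}\\ \xi=\eta\text{ off }\Lambda}}G(\xi)\Big]\le q^{-|\Lambda|}\,\E_\mu[G].
\end{equation}

Let $J\subset\Z^d\setminus\{0\}$ be a finite symmetric set containing the unit vectors $\pm e_i$. The main case is $J=\{\pm e_1,\dots,\pm e_d\}$. In an admissible configuration $\eta$, the jump from $x$ to $y$ is \emph{allowed} if $y-x\in J$, $\eta(x)\ne0$, $\eta(y)=0$ and $\eta^{x,y}$ is admissible. We take nonnegative local rates $c_{x,y}(\eta)=c_{0,y-x}(\tau_x\eta)$ which are positive exactly for the allowed jumps and which satisfy, for these jumps,
\[
c_{x,y}(\eta)=c_{y,x}(\eta^{x,y})\exp\Big\{-\sum_X\big[\Phi_X(\eta^{x,y})-\Phi_X(\eta)\big]\Big\}.
\]
The process $\{\eta_t\}_{t\ge0}$ has generator
\[
\Lg f(\eta)=\sum_{x,y}c_{x,y}(\eta)\big[f(\eta^{x,y})-f(\eta)\big].
\]
It is well defined, local functions form a core, and every Gibbs measure is reversible; see \cite{Li,Sp2}. Our second hypothesis is the escape condition:
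\begin{itemize}
\item[(H2)] There is $r<\infty$ with the following property. Let $u\in\R^d\setminus\{0\}$, and let $\eta$ be admissible, with a particle at $0$ and all other particles in $\{y:y\cdot u<0\}$. Then the particle at $0$ can reach a site $y$ with $y\cdot u\ge R|u|_1$ in at most $r$ allowed jumps, the other particles staying fixed.
\end{itemize}
Note that such a site $y$ is at distance larger than $R$ from all the other particles.

\begin{remark}\label{r:ex}
Hypotheses (H1) and (H2) hold in the following cases, to which any finite-valued interaction of finite range may be added.
\begin{enumerate}
\item \emph{Biroli--M\'ezard mixtures}, with any thresholds $m_a\ge0$ and nearest neighbor jumps, and in particular the hard-core model. Indeed, choose $e\in\{\pm e_i\}$ with $e\cdot u=|u|_\infty$. For $k\ge1$, the site $ke$ and its nearest neighbors lie in $\{y\cdot u\ge0\}$. Hence the particle can make $dR$ jumps in direction $e$. This argument covers every model satisfying (H1) in which a particle may be added at an empty site with no occupied nearest neighbor.
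\item \emph{Hard $r_1\times r_2$ rectangles} on $\Z^2$ with nearest neighbor jumps. Here one moves in direction $\operatorname{sign}(u_i)e_i$, where $i$ maximizes $r_i|u_i|$. All sites that enter the exclusion zone of the particle then satisfy $y\cdot u\ge0$.
\item \emph{Any model satisfying} (H1), provided that $J$ contains the vectors $\pm dRe_i$.
\end{enumerate}
\end{remark}

\subsection{Absence of dynamical arrest}
In this subsection, and in Sections \ref{s:erg}--\ref{s:rear}, we assume (H1) and (H2). In a \emph{labeled} configuration the particles carry distinct labels, which move with them.

\begin{theorem}\label{t:irr}
Let $\mu$ be a Gibbs measure. For $\mu$-almost every $\eta$ the following holds. After labeling the particles of $\eta$, every admissible labeled configuration obtained by relocating finitely many of them can be reached from $\eta$ by finitely many allowed jumps.
\end{theorem}

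\begin{theorem}\label{t:erg}
Let $\mu$ be a Gibbs measure and let $\mathcal T$ be the tail $\sigma$-field. For every $f\in L^2(\mu)$, we have $e^{t\Lg}f\to\E_\mu[f\,|\,\mathcal T]$ in $L^2(\mu)$ as $t\to\infty$. In particular, every extremal Gibbs measure is ergodic for the dynamics.
\end{theorem}

For $a\in S$, start the process from $\mu_a=\mu(\,\cdot\,|\,\eta(0)=a)$, and let $X_t$ be the position of the particle which was initially at the origin.

\begin{theorem}\label{t:self}
There is $c_*>0$, depending only on $\Phi$ and on the rates, with the following property. For every translation invariant, translation ergodic Gibbs measure $\mu$ and every $a\in S$, the process $\{\ve X_{t/\ve^2}\}_{t\ge0}$ converges in law in the Skorokhod topology, as $\ve\to0$, to a Brownian motion with covariance matrix $D_a\ge c_*\mathrm{Id}$.
\end{theorem}

The conductivity of a translation invariant Gibbs measure is the quadratic form in $\ell=(\ell_a)_{a\in S}\in(\R^d)^S$ given by the variational Green--Kubo formula (see \cite{Sp2})
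\[
\sigma_\mu(\ell)=\frac12\inf_{g\text{ local}}\sum_{e\in J}\E_\mu\Big[c_{0,e}(\eta)\Big(\ell_{\eta(0)}\cdot e+\sum_{x\in\Z^d}\big[g(\tau_x\eta^{0,e})-g(\tau_x\eta)\big]\Big)^2\Big].
\]

\begin{theorem}\label{t:cond}
There is $c_*>0$ such that $\sigma_\mu(\ell)\ge c_*\sum_a|\ell_a|_2^2$ for all $\ell$ and all translation invariant Gibbs measures $\mu$.
\end{theorem}

\subsection{A model with dynamical arrest}
Let $d=3$ and take one species. Call a configuration admissible if the squared Euclidean distance between any two particles is at least $3$. Each particle has weight $\lambda>0$, and allowed nearest neighbor jumps occur at rate one. Let $\mu^\lambda$ be any weak limit point of the Gibbs measures on the tori $(\Z/2N\Z)^3$. It is a translation invariant Gibbs measure.

\begin{theorem}\label{t:arrest}
There is $\lambda_0<\infty$ such that the following holds for $\lambda>\lambda_0$. For $\mu^\lambda$-almost every $\eta$, each particle can reach only finitely many sites by sequences of allowed jumps of all the particles. In particular, $\sup_{t\ge0}|X_t|<\infty$ almost surely. Moreover, with positive probability the origin carries a particle which can never move.
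\end{theorem}

\begin{remark}
This model satisfies (H1) but not (H2). For $u=(1,1,1)$, a particle at $0$ is blocked by particles at $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Still, the arrest is a collective effect: in a finite configuration, a particle with maximal first coordinate can always move. By Remark \ref{r:ex}(3), the ergodic components of $\mu^\lambda$ become diffusive once the jumps $\pm3e_i$ are added. Hence arrest depends on the local dynamics, and not only on the Gibbs measure.
\end{remark}

Theorem \ref{t:irr} and its finite volume counterpart, Proposition \ref{p:open}, are proved in Section \ref{s:rear}, independently of the results of Sections \ref{s:erg} and \ref{s:pos}. Below, $c$ and $C$ denote positive constants which depend only on the model and may change from line to line.

\section{Ergodicity}\label{s:erg}

In this section we deduce from Theorem \ref{t:irr} the ergodicity of the process and that of the environment seen from the tagged particle.

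\begin{proof}[Proof of Theorem \ref{t:erg}]
By the spectral theorem, it suffices to show that the kernel of $\Lg$ in $L^2(\mu)$ consists of the $\mathcal T$-measurable functions. For $f\in L^2(\mu)$ and $g$ local,
\[
\E_\mu[f\,(-\Lg g)]=\frac12\sum_{x,y}\E_\mu\big[c_{x,y}(\eta)\big(f(\eta^{x,y})-f(\eta)\big)\big(g(\eta^{x,y})-g(\eta)\big)\big].
\]
Since local functions form a core, $\Lg f=0$ if and only if $f$ is almost surely unchanged by every allowed jump. Tail functions have this property.

Conversely, let $f$ have this property. By truncation we may assume that $f$ is bounded. By \eqref{e:fe}, admissible local modifications preserve null sets, so that $f$ is almost surely constant along all finite sequences of allowed jumps. Fix $x$ and put
\[
h(\eta)=|f(\eta)-f(\theta_x\eta)|,\qquad E_y=\{\eta=0\text{ on }y+B_R\}.
\]
Let $|y-x|_\infty>R$. On $E_y$ the configuration $\eta^{x,y}$ is admissible, and Theorem \ref{t:irr} gives $f(\eta)=f(\eta^{x,y})$ almost surely. If $g$ is local and $y$ is far enough, then $g(\eta^{x,y})=g(\theta_x\eta)$ on $E_y$. Using \eqref{e:fe} with $\Lambda=\{x,y\}$, we get
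\[
\limsup_{|y|\to\infty}\E_\mu[h\one_{E_y}]\le2q^{-2}\,\E_\mu|f-g|.
\]
As $g$ is arbitrary, the left-hand side is zero. On the other hand, $E_y$ has conditional probability at least $q^{|B_R|}$ given the configuration outside $y+B_R$. Approximating $h$ in $L^1(\mu)$ by nonnegative local functions, we obtain
\[
\liminf_{|y|\to\infty}\E_\mu[h\one_{E_y}]\ge q^{|B_R|}\,\E_\mu[h].
\]
Hence $h=0$ almost surely, for every $x$. By \eqref{e:fe} again, for each $n$ the value of $f$ is almost surely unchanged when $B_n$ is emptied. Therefore $f$ has a $\mathcal T$-measurable version.
\end{proof}

Let now $\mu$ be translation invariant. The environment $\xi_t=\tau_{X_t}\eta_t$ is a Markov process, reversible with respect to $\mu_a$, with generator
\[
\Lg_af(\xi)=\sum_{x,y\ne0}c_{x,y}(\xi)\big[f(\xi^{x,y})-f(\xi)\big]+\sum_{e\in J}c_{0,e}(\xi)\big[f(\tau_e\xi^{0,e})-f(\xi)\big].
\]
The second sum is a bounded operator, so local functions are again a core.

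\begin{lemma}\label{l:env}
If $\mu$ is translation ergodic, then $\{\xi_t\}_{t\ge0}$ is ergodic under $\mu_a$.
\end{lemma}

\begin{proof}
Let $\Lg_af=0$. As above, $f$ is almost surely unchanged by each transition. By translation invariance and \eqref{e:fe}, for almost every $\eta$ and all $x$ with $\eta(x)=a$, the value $f(\tau_x\eta)$ is constant along finite sequences of allowed jumps, when $x$ follows its particle. By Theorem \ref{t:irr}, two particles of species $a$ can be exchanged, with all the others returning to their places. So $f(\tau_x\eta)$ is the same for all $x$ with $\eta(x)=a$. This common value is a translation invariant function of $\eta$, hence almost surely constant.
\end{proof}

\section{Positivity of the transport coefficients}\label{s:pos}

In this section we derive Theorems \ref{t:self} and \ref{t:cond} from a single inequality. As in \cite{Sp}, the tagged particle is moved by exchanging it with other particles, and as in \cite{BlT}, the exchanges are organized along a supercritical percolation process.

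Fix $a\in S$, $\ell\in\R^d$ and a local function $f$, and set $\varphi(\eta,x)=\ell\cdot x+f(\tau_x\eta)$. For an allowed jump from $y$ to $y'$, let
\[
\nabla_{y,y'}\varphi(\eta,x)=\varphi(\eta^{y,y'},x')-\varphi(\eta,x),
\]
where $x'=y'$ if $x=y$, and $x'=x$ otherwise. For $M\le\infty$, define
\[
Q_M(\ell,f)=\E_\mu\Big[\one_{\{\eta(0)=a\}}\sum_{y\in B_M}\sum_{y'}c_{y,y'}(\eta)\big(\nabla_{y,y'}\varphi(\eta,0)\big)^2\Big].
\]
The next definition involves an integer $\kappa\ge2$, depending only on $\Phi$, which is fixed in Subsection \ref{ss:tunnel}.

\begin{definition}\label{d:open}
A site $x$ is \emph{$n$-open} in $\eta$ if $x+B_n$ contains particles of every species, and any two particles of the same species in $x+B_{2n}$ can be exchanged by allowed jumps inside $x+B_{16\kappa n}$, with all other particles returning to their places.
\end{definition}

\begin{proposition}\label{p:Q}
There are $M<\infty$ and $c>0$ such that $Q_M(\ell,f)\ge c|\ell|_2^2$ for all translation invariant Gibbs measures $\mu$ and all $a$, $\ell$ and local $f$.
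\end{proposition}

\begin{proof}
Renaming the coordinates and changing the sign of $\varphi$ if necessary, assume that $\ell_1=|\ell|_\infty>0$. We regard $\Z^2$ as the plane spanned by $e_1,e_2$. Call $z\in\Z^2$ \emph{open} if $nz$ is $n$-open, and \emph{closed} otherwise. Every finite $A\subset\Z^2$ contains at least $|A|/(40\kappa+1)^2$ points at mutual distances larger than $40\kappa$. By Proposition \ref{p:open}, we can thus fix $n$, independently of $\mu$, so that
\begin{equation}\label{e:peierls}
\mu(\text{all points of }A\text{ are closed})\le\delta^{|A|},\qquad\delta=24^{-8}.
\end{equation}
Put $M=32\kappa n$. If $z$ is open, let $x_z$ be the lexicographically first site of $nz+B_n$ occupied by species $a$, and set $\psi_z=\varphi(\eta,x_z)$. If $z$ is closed, set $\psi_z=n\,\ell\cdot z$. In both cases,
\[
|\psi_z-n\,\ell\cdot z|\le b:=\|f\|_\infty+n|\ell|_1.
\]
An edge of $\Z^2$ is called open if both its endpoints are open.

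Let $\{z,z'\}$ be an open edge. Then $x_z,x_{z'}\in nz+B_{2n}$, so $(\eta,x_z)$ is joined to $(\eta,x_{z'})$ by allowed jumps inside $\Lambda=nz+B_{16\kappa n}$. After erasing loops, the path visits each pair $(\xi,x)$ at most once, and its length is bounded by a constant. The positive values of the rates are bounded below, so the Cauchy--Schwarz inequality gives
\[
(\psi_z-\psi_{z'})^2\le C\sum_{\substack{\xi\text{ admissible}\\ \xi=\eta\text{ off }\Lambda}}\ \sum_{x,y,y'\in\Lambda}\one_{\{\xi(x)=a\}}\,c_{y,y'}(\xi)\big(\nabla_{y,y'}\varphi(\xi,x)\big)^2.
\]
From \eqref{e:fe} and translation invariance we deduce that
\begin{equation}\label{e:edge}
\E_\mu\big[\one_{\{\{z,z'\}\text{ open}\}}|\psi_z-\psi_{z'}|\big]\le C\,Q_M(\ell,f)^{1/2}.
\end{equation}

Consider the rectangle $\{0,\dots,3N\}\times\{0,\dots,N\}$, which has at most $10N^2$ edges. A self-avoiding dual path from its top to its bottom crosses $k>N$ edges, and there are at most $3N\cdot3^k$ such paths for each $k$. If at least half of the crossed edges are not open, then choosing a closed endpoint for each of these produces at least $k/8$ distinct closed points, and there are at most $4^k$ possible choices. By \eqref{e:peierls}, outside an event of probability at most
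\[
3N\sum_{k>N}(12\,\delta^{1/8})^k=3N2^{-N},
\]
every such path crosses at least $N/2$ open edges.

On the left side of the rectangle $\psi\le n\ell_1N+b$, and on the right side $\psi\ge2n\ell_1N-b$. Let $N$ be large, and let $s$ lie strictly between these two numbers. By planar duality, some dual path from top to bottom crosses only edges joining $\{\psi\le s\}$ to $\{\psi>s\}$. Integrating in $s$, we find that outside the exceptional event
\[
\sum_{\{z,z'\}\text{ open}}|\psi_z-\psi_{z'}|\ge\frac N2\,(n\ell_1N-2b),
\]
the sum running over the edges of the rectangle. We take expectations, use \eqref{e:edge}, divide by $N^2$ and let $N\to\infty$. This gives $10\,C\,Q_M(\ell,f)^{1/2}\ge n\ell_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:self}]
Let $v(\xi)=\sum_{e\in J}(\ell\cdot e)c_{0,e}(\xi)$, so that $\mathcal M_t=\ell\cdot X_t-\int_0^tv(\xi_s)\,ds$ is a martingale. By reversibility, for every local $g$,
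\[
\E_{\mu_a}[vg]=-\frac12\sum_{e\in J}\E_{\mu_a}\big[c_{0,e}(\xi)(\ell\cdot e)\big(g(\tau_e\xi^{0,e})-g(\xi)\big)\big].
\]
Hence $\E_{\mu_a}[vg]^2\le C|\ell|_2^2\,\E_{\mu_a}[g(-\Lg_ag)]$. For an ergodic reversible process and a function $v\in L^2$ obeying such a bound, the theorem of Kipnis and Varadhan \cite[Theorem 1.8 and its proof]{KV} states the following. With $f_\gamma=(\gamma-\Lg_a)^{-1}v$, the martingales
\[
f_\gamma(\xi_t)-f_\gamma(\xi_0)-\int_0^t\Lg_af_\gamma(\xi_s)\,ds
\]
converge in $L^2$, as $\gamma\downarrow0$, to a martingale $\mathcal N_t$, and $T^{-1/2}\sup_{t\le T}|\int_0^tv(\xi_s)\,ds-\mathcal N_t|\to0$ in probability as $T\to\infty$. It applies here by Lemma \ref{l:env}.

The square integrable martingale $\mathcal M+\mathcal N$ is linear in $\ell$ and has stationary ergodic increments. The invariance principle for martingales yields the convergence, with
\[
\ell\cdot D_a\ell=\E\big[(\mathcal M_1+\mathcal N_1)^2\big]=\lim_{\gamma\downarrow0}\frac{Q_\infty(\ell,f_\gamma)}{\mu(\eta(0)=a)}.
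\]
The functional $Q_\infty(\ell,\cdot)$ is continuous in the graph norm of $\Lg_a$, and local functions form a core. So $\ell\cdot D_a\ell\ge\inf_{f\text{ local}}Q_M(\ell,f)$, and Proposition \ref{p:Q} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cond}]
Fix a local function $g$ and $a\in S$. For an allowed jump, put
\[
w_{y,y'}(\eta)=\ell_{\eta(y)}\cdot(y'-y)+\sum_x\big[g(\tau_x\eta^{y,y'})-g(\tau_x\eta)\big].
\]
We apply Proposition \ref{p:Q} to the vector $\ell_a$ and the local function $f(\eta)=\sum_x[g(\tau_x\eta)-g(\tau_x\theta_0\eta)]$. Let $\eta(0)=a$. For an allowed jump from $0$ to $y'$ we have $\theta_{y'}\eta^{0,y'}=\theta_0\eta$. Therefore
\[
\nabla_{0,y'}\varphi(\eta,0)=w_{0,y'}(\eta),\qquad\nabla_{y,y'}\varphi(\eta,0)=w_{y,y'}(\eta)-w_{y,y'}(\theta_0\eta)\quad\text{for }y\ne0.
\]
By (H1), a jump from $y\ne0$ which is allowed in $\eta$ is also allowed in $\theta_0\eta$, so that $c_{y,y'}(\eta)\le Cc_{y,y'}(\theta_0\eta)$. Since $M$ is finite and does not depend on $g$, \eqref{e:fe} and translation invariance give
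\[
c|\ell_a|_2^2\le Q_M(\ell_a,f)\le C\sum_{e\in J}\E_\mu\big[c_{0,e}\,w_{0,e}^2\big].
\]
It remains to take the infimum over $g$ and to sum over $a$.
\end{proof}

\section{Rearrangement lemmas}\label{s:rear}

The goal of this section is to prove Theorem \ref{t:irr} and the following estimate, which refers to Definition \ref{d:open}.

\begin{proposition}\label{p:open}
For every $\ve>0$ there is $n$ such that, for all Gibbs measures $\mu$ and all sites $x_1,\dots,x_k$ at mutual distances larger than $40\kappa n$,
\[
\mu(\text{none of }x_1,\dots,x_k\text{ is $n$-open})\le\ve^k.
\]
\end{proposition}

After some preliminaries, the proof has three steps:
\begin{itemize}
\item[1)] a large cavity of a suitable shape can be enlarged by removing, one at a time, particles which see an empty half-space (Lemmas \ref{l:grow} and \ref{l:peel});
\item[2)] given an empty box of side $L$, particles at distance $O(L)$ can be relocated (Lemma \ref{l:tunnel});
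\item[3)] starting from one empty box, arbitrarily large boxes can be emptied (Lemma \ref{l:evac}).
\end{itemize}

\subsection{Preliminaries}
Partition $\Z^d$ into the \emph{blocks} $v+B_R$, with centers $v\in(2R+1)\Z^d$. Let $p=q^{|B_R|}/3$. Color the blocks independently: red with probability $p$, blue with probability $p$, and white otherwise. We write $\Pb$ for the law of the coloring and $\Red$ for the set of red sites. A configuration is \emph{compatible} with the coloring if all red and blue blocks are empty. Red blocks will help to dig, and blue blocks will receive particles.

Under a Gibbs measure $\mu$, a block is empty with conditional probability at least $3p$ given all the other blocks. Revealing the blocks one at a time, we can therefore couple $\eta\sim\mu$ with the coloring so that $\eta$ is almost surely compatible.

We use (H2) only through the next lemma, which fixes the constant $K$.

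\begin{lemma}\label{l:escape}
There is an integer $K$ with the following property. Let $u\ne0$ and $H=\{y\in B_K:y\cdot u\ge0\}$. Let $\eta$ be admissible, with a particle at $x$ and no other particle in $x+H$. Then this particle can move, by allowed jumps inside $x+B_K$ and with the others fixed, to a site $x'$ such that $x'+B_{R+2}\subset x+H$.
\end{lemma}

\begin{proof}
Take $x=0$ and $K=r\max_{e\in J}|e|_\infty+2d+R+2$. Erase the particles outside $B_K$ and apply (H2). Then make $2d$ further steps in a coordinate direction $e$ with $e\cdot u=|u|_\infty$. These steps are allowed, since they stay at distance larger than $R$ from the other particles. The final site satisfies $x'\cdot u\ge(R+2)|u|_1$, and the whole trajectory lies in $B_{K-R-2}$. Thus $x'+B_{R+2}\subset H$. The erased particles are at distance larger than $R$ from the trajectory, so by (H1) the same jumps are allowed in $\eta$.
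\end{proof}

\subsection{Peeling}
This subsection involves only the set $\Red$. The argument is an induction on the dimension in the manner of Schonmann \cite{Sc}. The shapes are chosen so that growth is not obstructed along their edges, which is also the role of the quasi-stable directions in \cite{BSU,BBMS}.

For a subspace $V\subset\R^d$ spanned by a subset of $B_K$, consider the Minkowski sum of segments
\[
Z_V=\sum_{y\in B_K\cap V}[0,y].
\]
It is a convex polytope, symmetric about $0$, which spans $V$. We denote its relative interior by $Z_V^\circ$, and we drop the index when $V=\R^d$. Note that $Z\supset[-1,1]^d$. A \emph{cell} of direction $V$ and size $t\ge2$ is a set $o+tZ_V^\circ$, with $o\in\R^d$. It contains at most $Ct^d$ sites of $\Z^d$. We call $u\in V$ \emph{generic} for $V$ if $y\cdot u\ne0$ for all nonzero $y\in B_K\cap V$.

\begin{definition}
A cell $U$ of direction $V$ is \emph{peelable} if the sites of $U\setminus\Red$ can be listed so that the following holds. For each listed site $x$ there is $u$, generic for $V$, such that for all $y\in B_K\cap V$ with $y\cdot u>0$, the site $x+y$ belongs to $U$ and either is red or precedes $x$.
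\end{definition}

This property depends only on $\Red\cap U$ and is increasing in $\Red$. Cells of dimension zero are always peelable.

\begin{lemma}\label{l:face}
Let $P$ be the closure of a cell of direction $V$ and size $t$, and let $F$ be the relative interior of a proper face of $P$. Then $F$ is a cell of size $t$ and direction $W\subsetneq V$. Moreover, there is $u_F\in V$ such that, for all $y\in B_K\cap V$ and $x\in F$:
\begin{enumerate}
\item $y\cdot u_F=0$ if and only if $y\in W$;
\item if $y\cdot u_F>0$, then $x+y$ lies in the relative interior of a face of $P$, possibly $P$ itself, of dimension larger than $\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_F\in V\setminus\{0\}$ such that $\overline F$ is the set of minimizers of $x\mapsto x\cdot u_F$ on $P$. Let $W$ be the span of the vectors of $B_K\cap V$ orthogonal to $u_F$; this gives (1). The points of $P$ have the form $o+\sum_y\alpha_yy$ with $\alpha_y\in[0,t]$. Such a point is a minimizer exactly when $\alpha_y=0$ for $y\cdot u_F>0$ and $\alpha_y=t$ for $y\cdot u_F<0$. So $\overline F$ is a translate of $tZ_W$.

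If $y\cdot u_F>0$, then $x+2y\in P$, because $t\ge2$. The smallest face containing the midpoint $x+y$ must then contain $x$, and hence $\overline F$. It differs from $\overline F$, since $x+y$ is not a minimizer.
\end{proof}

Let $U_0,U_1$ be cells with the same direction $V\ne\{0\}$ and sizes $t_0<t_1$, such that $\overline{U_0}\subset U_1$. For $s\in[0,1]$, the set $P_s=(1-s)\overline{U_0}+s\overline{U_1}$ is the closure of a cell of size $(1-s)t_0+st_1$. If $s<s'$, then $P_s$ lies in the relative interior of $P_{s'}$. Consequently, each $x\in U_1\setminus U_0$ lies on the relative boundary of $P_s$ for exactly one $s=s(x)\in[0,1)$. It belongs to the relative interior $F(x)$ of exactly one proper face of $P_{s(x)}$. We write
\[
U_0\to U_1\quad\text{if $F(x)$ is peelable for every site }x\in U_1\setminus U_0.
\]

\begin{lemma}\label{l:grow}
Suppose that $U_0\to U_1$. Then the sites of $U_1\setminus(U_0\cup\Red)$ can be listed, in nondecreasing order of $s(x)$, so that the following holds. For each listed $x$ there is $u$, generic for $V$, such that for all $y\in B_K\cap V$ with $y\cdot u>0$, the site $x+y$ belongs to $P_{s(x)}$ and either lies in $U_0\cup\Red$ or precedes $x$. In particular, if $U_0$ is peelable, then so is $U_1$.
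\end{lemma}

\begin{proof}
Order the finitely many cells $F(x)$ by increasing $s$ and, for equal $s$, by decreasing dimension. Inside each of them use the list given by peelability. Let $x\in F=F(x)$, let $W$ be the direction of $F$, and let $u'\in W$ be the vector attached to $x$ in that list. For small $\ve>0$ the vector $u=u_F+\ve u'$ is generic for $V$. If $y\in B_K\cap V$ and $y\cdot u>0$, there are two cases. If $y\in W$, then $y\cdot u'>0$, so $x+y$ is a site of $F$ which is red or precedes $x$. Otherwise $y\cdot u_F>0$. By Lemma \ref{l:face}, $x+y$ then lies in the relative interior of $P_{s(x)}$ or of a proper face of larger dimension than $F$. So it lies in $U_0\cup\Red$ or precedes $x$.

For the last assertion, append this list to the list of $U_0$.
\end{proof}

Let $\pi_k(t)$ be the supremum of $\Pb(U\text{ is not peelable})$ over all cells $U$ of dimension at most $k$ and size at least $t$. For $U_0,U_1$ as above, of dimension $k$, a union bound gives
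\begin{equation}\label{e:arrow}
\Pb(U_0\not\to U_1)\le Ct_1^d\,\pi_{k-1}(t_0).
\end{equation}

\begin{lemma}\label{l:peel}
For every $k\le d$, $\pi_k(t)$ tends to zero faster than any power of $t$.
\end{lemma}

\begin{proof}
We have $\pi_0=0$. Assume the claim for $k-1$, and let $U=o+tZ_V^\circ$ have dimension $k$.

We first show that $U$ is peelable with probability bounded away from zero. Let $U_0=o+t_0Z_V^\circ$ with $2\le t_0<t$. Grouping the sites $x$ according to the size of $F(x)$, we get
\[
\Pb(U_0\not\to U)\le C\sum_{j\ge0}(2^{j+1}t_0)^d\,\pi_{k-1}(2^jt_0).
\]
Fix $t_0$ so that the right-hand side is at most $1/2$. With probability at least $p^{Ct_0^d}$ all sites of $U_0$ are red, and then $U_0$ is peelable. This event and $\{U_0\to U\}$ are increasing in $\Red$. By the Harris inequality and Lemma \ref{l:grow}, there is $\gamma>0$ such that every cell of dimension $k$ and size larger than $t_0$ is peelable with probability at least $\gamma$.

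Now let $t$ be large, and pick a nonzero $y\in B_K\cap V$. The cells $o+\alpha y+\sqrt t\,Z_V^\circ$, $0\le\alpha\le t/2$, have their closures in $U$. We can choose $m=\lfloor c\sqrt t\rfloor$ of them so that no block meets two. They are peelable independently of each other. By Lemma \ref{l:grow} and \eqref{e:arrow},
\[
\Pb(U\text{ is not peelable})\le(1-\gamma)^m+Cm\,t^d\,\pi_{k-1}(\sqrt t),
\]
which completes the induction.
\end{proof}

\subsection{Tunnels}\label{ss:tunnel}
Fix an integer $\kappa\ge2$ such that, for all large $L$, the expected number of centers of blue blocks in $B_{2\kappa L}\setminus B_{\kappa L}$ is at least $2|B_{2L}|$.

\begin{definition}
Let $t=L^{1/(2d)}\ge2$. The integer $L$ is \emph{regular} for a coloring if
\begin{itemize}
\item[(i)] $z+tZ^\circ\to z+2tZ^\circ$ for every $z\in B_{2\kappa L}$;
\item[(ii)] $B_{2\kappa L}\setminus B_{\kappa L}$ contains at least $|B_{2L}|$ centers of blue blocks.
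\end{itemize}
\end{definition}

For large $L$, this depends only on the colors of the sites of $B_{3\kappa L}$. By \eqref{e:arrow}, Lemma \ref{l:peel} and Chebyshev's inequality,
\begin{equation}\label{e:reg}
\Pb(L\text{ is not regular})\le C/L.
\end{equation}
For labeled configurations, we write $\eta\leftrightarrow\eta'$ in $\Lambda$ if one is obtained from the other by finitely many allowed jumps inside $\Lambda$. The reverse of an allowed jump is allowed, so this is an equivalence relation.

\begin{lemma}\label{l:tunnel}
There is $L_1$ such that the following holds for all regular $L\ge L_1$. Let $\eta,\eta'$ be admissible labeled configurations which vanish on $\Red\cup B_L$, with $\eta'=\eta^{x,x'}$ for some $x,x'\in B_{2\kappa L}$. Then $\eta\leftrightarrow\eta'$ in $B_{3\kappa L}$.
\end{lemma}

\begin{proof}
Choose a nearest neighbor path $z_0=0,z_1,\dots,z_m$ in $B_{2\kappa L}$ which visits $x$ and $x'$, with $m\le6d\kappa L$. The \emph{tunnel}
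\[
T=\bigcup_{j=0}^m\,(z_j+2tZ^\circ)
\]
contains at most $CLt^d=CL^{3/2}$ sites. Call \emph{slot} a site of $B_{L/2}\setminus T$ whose coordinates are all congruent to $R+1$ modulo $2R+2$. There are at least $cL^d-CL^{3/2}$ slots. Since $d\ge2$, for large $L$ we can assign distinct slots to the labels of the particles in $T$. We show that these particles can be moved to their slots, with the other particles fixed. The configurations $\eta$ and $\eta'$ agree outside $T$ and have the same particles in $T$, so this leads both to the same configuration and proves the lemma.

We move the particles one at a time. Between two transfers, the red sites of $T$ are empty, and the only particles in $B_L$ are in slots. Suppose that the cells $z_i+2tZ^\circ$, $i<j$, have been emptied. Then $z_j+tZ^\circ$ is empty: for $j=0$ its sites lie in $B_L$, and for $j\ge1$ it is contained in $z_{j-1}+2tZ^\circ$. We go through the list which Lemma \ref{l:grow} provides for $z_j+tZ^\circ\to z_j+2tZ^\circ$. Let $w$ be the first occupied site of the list, let $u$ be its generic vector, and put $P=P_{s(w)}$. The interior of $P$ is empty. With $H$ as in Lemma \ref{l:escape}, we have $w+H\subset P$, and $w$ is the only occupied site of $w+H$. The particle at $w$ now travels in three stages.

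First, by Lemma \ref{l:escape}, it reaches a site $w'$ with $w'+B_{R+2}\subset P$.

Second, it goes to the origin. For $t\ge R+2$ we also have $z_j+B_{R+2}\subset P$. By convexity, every point at distance less than $R+2$ from the segment $[w',z_j]$ is interior to $P$. There is a nearest neighbor path from $w'$ to $z_j$ within distance $1$ of this segment, and it stays at distance larger than $R$ from all other particles. So does the path $z_j,z_{j-1},\dots,z_0$, since the cells $z_i+tZ^\circ$, $i\le j$, are empty. By (H1) the particle can follow both paths.

Third, it goes to its slot $\sigma$. It moves along the first axis to $(\sigma_1-R-1,0,\dots,0)$. Keeping the first coordinate fixed, it takes a shortest path to $\sigma-(R+1)e_1$. It then moves in direction $e_1$ to $\sigma$. This route stays at distance larger than $R$ from all the other slots and from the complement of $B_L$.

Continuing in this way we empty $z_j+2tZ^\circ$, and by induction all of $T$. For large $L$, all the jumps take place in $B_{3\kappa L}$.
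\end{proof}

\subsection{Emptying large boxes}
Let $L_0\ge\max\{L_1,R\}$ be a large integer, and consider scales $L=2^jL_0$. A block center $v$ is an \emph{$L$-seed} if $v+B_{L_0}$ is red and $L_0,2L_0,\dots,L$ are all regular for the coloring seen from $v$. It is a \emph{seed} if it is an $L$-seed for every such $L$.

\begin{lemma}\label{l:seed}
We can fix $L_0$ so that almost surely there is a seed.
\end{lemma}

\begin{proof}
Condition on the event that $B_{L_0}$ is red. This does not decrease the probability of (i), which is increasing in $\Red$. It does not affect (ii), which concerns blocks disjoint from $B_{L_0}$. By \eqref{e:reg}, the conditional probability that some scale $2^jL_0$ is not regular is at most $C/L_0$. So the origin is a seed with positive probability when $L_0$ is large, and the claim follows from the ergodicity of the coloring.
\end{proof}

\begin{lemma}\label{l:evac}
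Let $v$ be an $L$-seed. Let $\eta,\eta'$ be admissible labeled configurations, compatible with the coloring, which agree outside $v+B_L$ and have the same set of labeled particles in $v+B_L$. Then $\eta\leftrightarrow\eta'$ in $v+B_{3\kappa L}$.
\end{lemma}

\begin{proof}
Take $v=0$. Call a configuration \emph{$l$-ready} if it vanishes on $\Red\cup B_l$ and on all blue blocks centered outside $B_{\kappa l}$. Then $\eta$ is $L_0$-ready.

Suppose that the current configuration is $l$-ready, with $l\in\{L_0,2L_0,\dots,L/2\}$. Move the particles of $B_{2l}$, one at a time, to distinct centers of blue blocks in $B_{2\kappa l}\setminus B_{\kappa l}$. There are enough centers by (ii). Each move produces an admissible configuration, because the receiving block is empty, and so it can be realized by Lemma \ref{l:tunnel}. Since $\kappa\ge2$, the result is $2l$-ready.

We thus arrive at an $L$-ready configuration. The particles displaced so far are exactly those which started in $B_L$, and they now lie in $B_{\kappa L}$. Applying Lemma \ref{l:tunnel} at scale $L$, we move them to distinct centers of blue blocks in $B_{2\kappa L}\setminus B_{\kappa L}$, chosen in advance according to their labels. Starting from $\eta'$, we reach the same final configuration.
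\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Couple $\eta$ with a coloring so that it is compatible. For a finite set $\Delta$, repaint in white the blocks that meet $\Delta$. The law of the new coloring is absolutely continuous with respect to $\Pb$. By Lemma \ref{l:seed}, almost surely the new coloring has a seed $v$, simultaneously for all $\Delta$. If $\eta'$ is admissible and is obtained from $\eta$ by relocating particles within $\Delta$, then both $\eta$ and $\eta'$ are compatible with the new coloring. We conclude by Lemma \ref{l:evac}, with $L$ so large that $\Delta\subset v+B_L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:open}]
Use the same coupling, and let $L=2^jL_0$ with $j\ge2$ and $n=L/4$. Let $G_x$ be the event that $x+B_{2n}$ contains an $L$-seed, and let $G'_x$ be the event that $x+B_n$ contains particles of every species. On $G_x\cap G'_x$ the site $x$ is $n$-open. Indeed, if $v\in x+B_{2n}$ is an $L$-seed, then $x+B_{2n}\subset v+B_L$ and $v+B_{3\kappa L}\subset x+B_{16\kappa n}$, so Lemma \ref{l:evac} applies.

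Fix $\ve'\in(0,1)$. By Lemma \ref{l:seed} and periodicity, $\Pb(G_x^c)\le\ve'$ for all $x$ when $j$ is large. The event $G_x$ depends only on the blocks meeting $x+B_{16\kappa n}$, so $G_{x_1},\dots,G_{x_k}$ are independent. Next, given the configuration outside a block, its center is occupied by a prescribed species with probability at least $q^{|B_R|}$. Hence, for large $j$, the event $G'_x$ fails with conditional probability at most $\ve'$ given the configuration outside $x+B_n$.

If no $x_i$ is $n$-open, then at least half of the $G_{x_i}$ fail or at least half of the $G'_{x_i}$ fail. This has probability at most $2\cdot2^k(\ve')^{k/2}\le(4\sqrt{\ve'})^k$, and it suffices to take $\ve'$ small.
\end{proof}

\section{Dynamical arrest}\label{s:arrest}

In this section we prove Theorem \ref{t:arrest}. At high fugacity the configuration is locally a body-centered cubic crystal. We show that a slab of this crystal, roughly orthogonal to a main diagonal, cannot be eroded from either side, and that such slabs can be bent so as to avoid all defects. Random surfaces were used as obstacles to bootstrap percolation in \cite{GHS}.

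A unit cube $x+\{0,1\}^3$ contains at most two particles, and if it contains two they occupy opposite corners. Call the cube \emph{deficient} if it contains fewer than two. Call a site \emph{defective} if it belongs to a deficient cube.

\begin{lemma}\label{l:chess}
For $\lambda\ge1$, any $k$ distinct unit cubes are all deficient with $\mu^\lambda$-probability at most $\zeta^k$, where $\zeta=2\lambda^{-1/8}$.
\end{lemma}

\begin{proof}
Consider the torus with $m=(2N)^3$ sites. Each forbidden pair of sites lies in a unit cube. So, given the configuration on two opposite coordinate planes of sites, the two halves of the torus are independent and have mirror image laws. Hence the measure is reflection positive for planes of sites. The chessboard estimate \cite{FILS} (see also \cite[Theorem 5.8]{Bi}) says that, for a reflection invariant event on the unit cube, the probability that it occurs in $k$ given cubes is at most $\beta^{k/m}$, where $\beta$ is the probability that it occurs in all $m$ cubes.

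If all cubes are deficient, there are at most $m/8$ particles, since each site belongs to eight cubes. Such configurations have total weight at most $2^m\lambda^{m/8}$. The sites whose three coordinates have equal parity form an admissible configuration of weight $\lambda^{m/4}$. Thus $\beta\le\zeta^m$, and the bound passes to the limit.
\end{proof}

\begin{lemma}\label{l:surf}
Let $\lambda$ be large enough and $u\in\{-1,1\}^3$. Almost surely there is a function $h_u:\Z^3\to[2,\infty)$, depending only on $(x_1,x_2)$, such that $|h_u(x)-h_u(x')|\le\frac13|x-x'|_1$ and the slab
\[
\Sigma_u=\{x\in\Z^3:|x\cdot u-h_u(x)|\le3\}
\]
contains no defective site.
\end{lemma}

\begin{proof}
We use the path counting argument of Lipschitz percolation \cite{DDGHS}. Call $(z,k)\in\Z^2\times\Z$ \emph{bad} if there is a defective site $x$ with $(x_1,x_2)\in3z+\{0,1,2\}^2$ and $|x\cdot u-k|\le5$. Each pair $(z,k)$ involves at most $800$ cubes, and each cube is involved in at most $88$ pairs. By Lemma \ref{l:chess}, if $\zeta\le1$, any $j$ distinct pairs are all bad with probability at most $\delta^j$, where $\delta=800\,\zeta^{1/88}$. Take $\lambda$ so large that $5\sqrt\delta<1$.

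Consider paths in $\Z^2\times\Z$ which start at height $1$ and use two kinds of steps. A step from $(z,k)$ to $(z\pm e_i,k-1)$, $i=1,2$, is always permitted. A step from $(z,k)$ to $(z,k+1)$ is permitted only if $(z,k+1)$ is bad. A point that can be reached can be reached by a self-avoiding path. If such a path ends at height $k\ge2$ after $j$ steps, then $j\ge k-1$ and at least half of its steps go up. Counting the paths backwards from their endpoint, we get
\[
\mu^\lambda\big((z,k)\text{ can be reached}\big)\le\sum_{j\ge k-1}(5\sqrt\delta)^j.
\]
This is summable in $k$. Hence $F(z)=1+\max\{k:(z,k)\text{ can be reached}\}$ is almost surely finite for all $z$. Clearly $F\ge2$. The first kind of step shows that $|F(z)-F(z')|\le1$ for nearest neighbors $z,z'$, and the second shows that $(z,F(z))$ is not bad.

Extend $F$ to $\R^2$ by bilinear interpolation on unit squares. The extension is $1$-Lipschitz in each variable. Put $h_u(x)=F(x_1/3,x_2/3)$. If $x\in\Sigma_u$ and $(x_1,x_2)\in3z+\{0,1,2\}^2$, then $|x\cdot u-F(z)|\le3+\frac43\le5$. So $x$ is not defective.
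\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arrest}]
Fix a configuration for which Lemma \ref{l:surf} holds for all eight vectors $u$, and write $\psi_u(x)=x\cdot u-h_u(x)$.

We claim that no particle initially in $\Sigma_u$ can ever move. Otherwise, consider the first one to jump, say from $x$ to $x+e$. Choose $y\in\{-1,1\}^3$ with $y\cdot e=1$ and
\[
y\cdot u=1\quad\text{if }\psi_u(x)\le0,\qquad y\cdot u=-1\quad\text{if }\psi_u(x)>0.
\]
This is possible, since the coordinate along $e$ contributes $\pm1$ to $y\cdot u$ and the other two can contribute any of $-2,0,2$. As $|h_u(x+y)-h_u(x)|\le1$, the difference $\psi_u(x+y)-\psi_u(x)$ lies in $[0,2]$ in the first case and in $[-2,0]$ in the second. Hence $x+y\in\Sigma_u$. Initially $x$ is occupied and not defective, so the opposite corner $x+y$ is occupied too, and its particle has not yet moved. Its squared Euclidean distance to $x+e$ is $2$. The jump is therefore not allowed, which proves the claim.

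Next, let $|\psi_u(x)|\le1$. A unit cube containing $x$ has two particles at opposite corners. So either $x$ or one of its nearest neighbors is occupied. Since $\psi_u$ changes by at most $4/3$ between nearest neighbors, that particle lies in $\Sigma_u$ and never moves. It follows that no jump ever ends in $\{|\psi_u|\le1\}$, and no jump can pass over this set.

Since $\psi_u(0)\le-2$, a particle starting at the origin remains in $\{\psi_u<-1\}$ for all $u$. If it is at $x$, choose $u$ with $x\cdot u=|x|_1$. Then
\[
|x|_1<h_u(x)\le h_u(0)+\tfrac13|x|_1,
\]
so that $|x|_1\le\frac32\max_uh_u(0)$. By translation invariance, almost surely every particle is confined to a finite set. In the graphical construction of the process, the trajectory of the tagged particle up to a given time depends on finitely many clock rings, and so it is produced by a finite sequence of allowed jumps. Therefore $\sup_t|X_t|<\infty$ almost surely.

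Finally, $\{|\psi_u|\le1\}$ meets every line parallel to $e_3$, so almost surely some particle can never move. By translation invariance, the origin carries such a particle with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS} P. Balister, B. Bollob\'as, R. Morris and P. Smith, \emph{Universality for monotone cellular automata}, arXiv:2203.13806.

\bibitem{BBPS} P. Balister, B. Bollob\'as, M. Przykucki and P. Smith, \emph{Subcritical $\mathcal U$-bootstrap percolation models have non-trivial phase transitions}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{BBGW} A. Berrens, V. Betz, J. Giesselmann and S. Walter, \emph{Hydrodynamic limits of finite range exclusion processes}, arXiv:2610.21787.

\bibitem{BeT} L. Bertini and C. Toninelli, \emph{Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle}, J. Stat. Phys. 117 (2004).

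\bibitem{BM} G. Biroli and M. M\'ezard, \emph{Lattice glass models}, Phys. Rev. Lett. 88 (2002).

\bibitem{Bi} M. Biskup, \emph{Reflection positivity and phase transitions in lattice spin models}, in Lecture Notes in Math. 1970, Springer, 2009.

\bibitem{BlT} O. Blondel and C. Toninelli, \emph{Kinetically constrained lattice gases: tagged particle diffusion}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. 24 (2015).

\bibitem{BPGN} L. Bonorino, R. de Paula, P. Gon\c calves and A. Neumann, \emph{Hydrodynamics of porous medium model with slow reservoirs}, J. Stat. Phys. 179 (2020).

\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, \emph{Lipschitz percolation}, Electron. Commun. Probab. 15 (2010).

\bibitem{EFJ} W. Ertel, K. Frob\"ose and J. J\"ackle, \emph{Constrained diffusion dynamics in the hard-square lattice gas at high density}, J. Chem. Phys. 88 (1988).

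\bibitem{ES} A. Ertul and A. Shapira, \emph{Self-diffusion coefficient in the Kob--Andersen model}, arXiv:2003.02531.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978).

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, \emph{Hydrodynamic limit for a particle system with degenerate rates}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).

\bibitem{GHS} J. Gravner, A. E. Holroyd and D. Sivakoff, \emph{Polluted bootstrap percolation in three dimensions}, Ann. Appl. Probab. 31 (2021).

\bibitem{JFK} J. J\"ackle, K. Frob\"ose and D. Kn\"odler, \emph{Size dependence of self-diffusion in the hard-square lattice gas}, J. Stat. Phys. 63 (1991).

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986).

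\bibitem{LRE} H. Levit, Z. Rotman and E. Eisenberg, \emph{Jamming, relaxation and crystallization of a super-cooled fluid in a three-dimensional lattice}, arXiv:1109.4178.

\bibitem{Li} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Os} H. Osada, \emph{Positivity of the self-diffusion matrix of interacting Brownian particles with hard core}, Probab. Theory Related Fields 112 (1998).

\bibitem{Sc} R. H. Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. 20 (1992).

\bibitem{Sh} A. Shapira, \emph{Noncooperative models of kinetically constrained lattice gases}, arXiv:2301.13559.

\bibitem{Sp} H. Spohn, \emph{Tracer diffusion in lattice gases}, J. Stat. Phys. 59 (1990).

\bibitem{Sp2} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.

\bibitem{TB} C. Toninelli and G. Biroli, \emph{Dynamical arrest, tracer diffusion and kinetically constrained lattice gases}, J. Stat. Phys. 117 (2004).

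\bibitem{TBF} C. Toninelli, G. Biroli and D. S. Fisher, \emph{Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics}, J. Stat. Phys. 120 (2005).

\bibitem{TBF2} C. Toninelli, G. Biroli and D. S. Fisher, \emph{Jamming percolation and glass transitions in lattice models}, Phys. Rev. Lett. 96 (2006).

\end{thebibliography}

\end{document}
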